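\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{\Large\bf Short proofs for a hypergraph Tur\'an problem of\\ Balogh--Bohman--Bollob\'as--Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $i$-set $S$ and a disjoint $(r-1)$-set $T$. The $r$-subsets of $S\cup T$ that include one of these two sets form an $r$-graph $B_i^{(r)}$; write its Tur\'an density as $1-q_{r,i}$.
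Li, Ma, Wang, Zhang, and Zhu showed that $q_{r,a+1}=\Theta_a(r^{-a})$ for fixed $a\ge1$ and $q_{r,r-b}=\Theta_b(r^{-b}\log r)$ for fixed $b\ge2$, by improving two bounds of Balogh, Bohman, Bollob\'as, and Zhao.
We prove each of the two improvements in about half a page, without recursion or clique counting.
A separate argument settles the remaining case $b=1$, which answers a question of Mubayi.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ on a set $V$ is a subfamily of $\binom Vr$, the family of $r$-subsets of $V$. Its members are called \emph{edges}, and its \emph{density} is $|G|/\binom{|V|}{r}$.
Given an $r$-graph $H$, the largest density of an $n$-vertex $r$-graph with no copy of $H$ converges as $n\to\infty$~\cite{KNS}. The limit $\pi(H)$ is the \emph{Tur\'an density} of $H$.

For $r=2$ this number is given by the Erd\H os--Stone--Simonovits theorem, whereas for $r\ge3$ few values are known; see~\cite{Keevash}. More can be said when the uniformity grows. For the complete $r$-graph on $r+1$ vertices, a bound of de Caen~\cite{deCaen} and a recursive construction of Pikhurko~\cite{Pikhurko} show that $1-\pi(K_{r+1}^{(r)})$ has order $1/r$. Gao, Kuang, Pikhurko, and Wang~\cite{GKPW} later found a non-recursive construction, which also applies to $K_{r+a}^{(r)}$.

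This note concerns a sequence of $r$-graphs that starts with $K_{r+1}^{(r)}$. For $2\le i\le r-1$, take disjoint sets $S$ and $T$ of sizes $i$ and $r-1$, and put
\[
B_i^{(r)}:=\left\{e\in\tbinom{S\cup T}{r}: e\supseteq S\text{ or }e\supseteq T\right\},
\qquad q_{r,i}:=1-\pi(B_i^{(r)}).
\]
Mubayi~\cite[Problem~25]{MPS} asked for the order of $q_{r,i}$, and specifically whether $q_{r,r-1}=\Theta(r^{-1}\log r)$. Here logarithms are natural, and implicit constants may depend on any parameter shown as a subscript. Balogh, Bohman, Bollob\'as, and Zhao came within a factor $\log r$ of the answer at both ends of the sequence.

\begin{theorem}[\cite{BBBZ}]\label{thm:BBBZ}
For fixed $a,b\ge1$ and $r\to\infty$,
\[
\Omega_a(r^{-a})\le q_{r,a+1}\le O_a(r^{-a}\log r)
\quad\text{and}\quad
\Omega_b(r^{-b})\le q_{r,r-b}\le O_b(r^{-b}\log r).
\]
\end{theorem}

Li, Ma, Wang, Zhang, and Zhu~\cite{LMWZZ} removed both gaps, except when $b=1$. Our aim is to give short, self-contained proofs of their two main theorems. We state the first with an explicit bound.

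\begin{theorem}\label{thm:left}
Let $a\ge1$ be an integer and let $m=\lfloor r/(a+3)\rfloor$. If $m>a$, then
\[
q_{r,a+1}\le\frac{(a+2)(a+3)}{\binom ma+1}.
\]
In particular, $q_{r,a+1}=O_a(r^{-a})$.
\end{theorem}

\begin{theorem}\label{thm:right}
Fix an integer $b\ge2$, write $C=\binom{r-1}{b}$, and let $W$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$. Then, as $r\to\infty$,
\[
q_{r,r-b}\ge(1-o(1))\frac{(b-1)\log r}{C}\ge(1-o(1))\frac{W(C/(r-b))}{C}.
\]
\end{theorem}

The matching bounds are those of Theorem~\ref{thm:BBBZ}, so the orders of magnitude follow.

\begin{corollary}[\cite{LMWZZ}]\label{cor:main}
If $a\ge1$ and $b\ge2$ are fixed, then $q_{r,a+1}=\Theta_a(r^{-a})$ and $q_{r,r-b}=\Theta_b(r^{-b}\log r)$.
\end{corollary}

The upper bound in~\cite{LMWZZ} adapts Pikhurko's recursion. It requires a tail estimate for the independence number of a random hypergraph, a recursive repair of the sets left uncovered, and the solution of a recurrence. Our proof has none of these steps. We use the device of~\cite{GKPW}: compare the subsets of two blocks in a random order, and shrink one block to the subset that comes first. What we add is a pigeonhole step. Among $a+3$ disjoint blocks there are two that avoid $S$, and shrinking either of them leaves $S$ intact.

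For the lower bound we keep the starting point of~\cite{LMWZZ}, that an independent set $T$ in the link of $S$ forces an edge containing $T$. In~\cite{LMWZZ} such sets are counted by de Caen's clique-counting theorem. That theorem is useful only for sparse links, so the dense links have to be set aside and the resulting errors controlled. We sample a binomial random set instead of a set of fixed size. Harris's inequality then applies to every link, whatever its density.

Finally, we treat the case left open in~\cite{LMWZZ}. This result is not used in the proofs of the theorems above.

\begin{theorem}\label{thm:end}
As $r\to\infty$, we have $q_{r,r-1}\ge(\frac1{16}-o(1))\,r^{-1}\log r$.
\end{theorem}

With Theorem~\ref{thm:BBBZ}, this gives $q_{r,r-1}=\Theta(r^{-1}\log r)$, a positive answer to Mubayi's question.

Section~\ref{sec:prelim} fixes notation and recalls Harris's inequality. Theorems~\ref{thm:left} and~\ref{thm:right} are proved in Sections~\ref{sec:left} and~\ref{sec:right}, and Theorem~\ref{thm:end} in Section~\ref{sec:end}.

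\section{Preliminaries}\label{sec:prelim}

Our $r$-graphs have vertex set $[n]=\{1,\dots,n\}$, with $n$ large compared with $r$. The \emph{link} of a set $S$ in $G$ is $L_G(S)=\{e\setminus S: S\subseteq e\in G\}$.

The following standard consequence of Harris's inequality~\cite{Harris} is the lower bound that usually accompanies Janson's inequality~\cite[Chapter~8]{AS}. Woo~\cite[Section~5]{Woo} has recently applied a Poisson version of it to links in Tur\'an systems of triples. We include the usual proof.

\begin{lemma}\label{lem:harris}
Let $L$ be a $b$-graph on a finite set $V$, and let $R$ contain each element of $V$ independently with probability $p$. Then $R$ contains no edge of $L$ with probability at least $(1-p^b)^{|L|}$.
\end{lemma}

\begin{proof}
Harris's inequality says that $\E[fg]\ge\E[f]\,\E[g]$ for decreasing functions $f,g$ of $R$. For $|V|=1$, it follows by averaging $(f(R)-f(R'))(g(R)-g(R'))\ge0$, where $R'$ is an independent copy of $R$. The general case follows by conditioning on one element and using induction. Now apply it repeatedly to the indicators of the decreasing events $e\not\subseteq R$ for $e\in L$, each of which has probability $1-p^b$.
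\end{proof}

As in~\cite{LMWZZ}, we pass to complements.

\begin{definition}
An $r$-graph $G$ on $[n]$ is \emph{$i$-blocking} if, whenever $S,T\subseteq[n]$ are disjoint with $|S|=i$ and $|T|=r-1$, some edge of $G$ inside $S\cup T$ contains $S$ or contains $T$.
\end{definition}

This says exactly that $\binom{[n]}r\setminus G$ has no copy of $B_i^{(r)}$. Hence the minimum density of an $i$-blocking $r$-graph on $[n]$ tends to $q_{r,i}$ as $n\to\infty$.

\section{Proof of Theorem~\ref{thm:left}}\label{sec:left}

We construct a sparse $(a+1)$-blocking $r$-graph from a single random order.

\begin{proof}[\bf Proof of Theorem~\ref{thm:left}]
For $j\in[a+3]$, define the \emph{$j$-th cut} of an $r$-set $e\subseteq[n]$ as follows. List $e$ in increasing order and, starting from the left, mark off consecutive blocks $e_1,\dots,e_{a+3}$, where $e_j$ has size $m-a$ and the others have size $m$. The remaining elements are ignored.

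Order $\binom{[n]}{m-a}$ uniformly at random. Put $e$ into $G$ if there are distinct $j,k\in[a+3]$ such that, in the $j$-th cut of $e$, the block $e_j$ precedes every $(m-a)$-subset of $e_k$. For given $e,j,k$, this asks a specified one of $\binom ma+1$ distinct sets to come first. Hence
\[
\Prb[e\in G]\le\frac{(a+2)(a+3)}{\binom ma+1},
\]
and we may fix an order for which the density of $G$ is at most this number.

To see that $G$ is $(a+1)$-blocking, take disjoint sets $S,T$ of sizes $a+1$ and $r-1$. List the $(r+a)$-set $U=S\cup T$ in increasing order and, starting from the left, mark off consecutive blocks $U_1,\dots,U_{a+3}$ of size $m$. Two of them, say $U_j$ and $U_k$, are disjoint from $S$. Let $Y$ be the first member of $\binom{U_j}{m-a}\cup\binom{U_k}{m-a}$ in our order; exchanging $j$ and $k$ if necessary, assume that $Y\subseteq U_j$. Then
\[
e=(U\setminus U_j)\cup Y
\]
is an $r$-set with $S\subseteq e\subseteq U$. Its $j$-th cut has $e_j=Y$ and $e_k=U_k$, so $e\in G$.
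\end{proof}

\section{Proof of Theorem~\ref{thm:right}}\label{sec:right}

We estimate in two ways the probability that a random set is independent in a random link.

\begin{proof}[\bf Proof of Theorem~\ref{thm:right}]
Write $i=r-b$ and $q=q_{r,i}$. Let $G$ be an $i$-blocking $r$-graph on $[n]$ of minimum density $q_n$, so that $q_n\to q$. Let $\lambda>1$ and $p=\lambda r/n$. Choose an $i$-set $S$ uniformly at random, and let $R$ contain each vertex outside $S$ independently with probability $p$. Let $\mathcal A$ be the event that $R$ contains no edge of $L_G(S)$. Lemma~\ref{lem:harris} and convexity give
\begin{equation}\label{eq:lower}
\Prb[\mathcal A]\ge\E\bigl[(1-p^b)^{|L_G(S)|}\bigr]\ge(1-p^b)^{q_n\binom{n-i}{b}}.
\end{equation}

Next, condition on $|R|\ge r-1$ and choose a uniformly random $(r-1)$-subset $T$ of $R$. By symmetry, $(S,T)$ is a uniformly random pair of disjoint sets of these sizes, so the expected number of $s\in S$ with $T\cup\{s\}\in G$ is $iq_n$. If $\mathcal A$ holds, there is at least one such $s$, because $G$ is $i$-blocking. Therefore
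\begin{equation}\label{eq:upper}
\Prb[\mathcal A]\le iq_n+\Prb[|R|<r-1]
\le rq_n+\E\bigl[\lambda^{r-|R|}\bigr]
=rq_n+\lambda^r\Bigl(1-p+\frac p\lambda\Bigr)^{n-i}.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:key}
\exp\Bigl(-\frac{q\lambda^br^b}{b!}\Bigr)\le rq+(\lambda e^{1-\lambda})^r
\qquad\text{for every }\lambda>1.
\end{equation}

Suppose that $qr^b/b!\le c\log r$ for a constant $0<c<b-1$ and infinitely many $r$. Fix $\lambda>1$ with $c\lambda^b<b-1$. For these $r$, the left side of~\eqref{eq:key} is at least $r^{-c\lambda^b}$, while the right side is $O(r^{-(b-1)}\log r)$ because $\lambda e^{1-\lambda}<1$. This is a contradiction. Since $C=(1+o(1))r^b/b!$, the first inequality of the theorem follows. The second holds because $C/(r-b)\le r^{b-1}$, the function $W$ is increasing, and $W(x)\le\log x$ for $x\ge e$.
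\end{proof}

This completes the proof of the main results of~\cite{LMWZZ}.

\section{Proof of Theorem~\ref{thm:end}}\label{sec:end}

For $b=1$ the union bound in~\eqref{eq:upper} is too weak. We show instead, by a second moment argument, that the events ``no edge in $S\cup T$ contains $S$'' and ``no edge in $S\cup T$ contains $T$'' are nearly independent once sets of large degree are discarded.

Put $k=r-1$ and $m=\lfloor\sqrt k\rfloor$, and let $G$ be a $k$-blocking $r$-graph on $[n]$ of minimum density. In this section we use sequences in place of sets, and random entries are independent and uniform in $[n]$. Call a sequence in $[n]^r$ \emph{marked} if it has a repeated entry or its entries form an edge of $G$. Let $q$ be the proportion of marked sequences, so that $q\to q_{r,r-1}$ as $n\to\infty$. For $S\in[n]^k$, put
\[
N(S)=\{z\in[n]:(S,z)\text{ is marked}\},\qquad \alpha(S)=|N(S)|/n,
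\]
and call $S$ \emph{light} if $\alpha(S)\le2q$. None of these notions depends on the order of the entries.

For $S,T\in[n]^k$, let $f(S,T)$ be the indicator that $S$ is light and no entry of $T$ lies in $N(S)$. Then
\begin{equation}\label{eq:zero}
f(S,T)f(T,S)=0,
\end{equation}
since otherwise the $2k$ entries would be distinct and would show that $G$ is not $k$-blocking. Let $u(S)=\E_T[f(S,T)]$, and write $S=(X,Y)$, where $Y=(y_1,\dots,y_m)$ consists of the last $m$ entries.

\begin{lemma}\label{lem:decouple}
For every function $h=h(X,T)$ with values in $[0,1]$,
\[
\bigl|\E[(f(S,T)-u(S))\,h(X,T)]\bigr|\le\sigma:=\sqrt{kq\,(2mq+1/m)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(X,T)=\E_Y[f(S,T)-u(S)]$. By the Cauchy--Schwarz inequality, it suffices to prove $\E[\Delta^2]\le\sigma^2$. Let $S'=(X,Y')$, where $Y'$ is an independent copy of $Y$. Then $\E[\Delta^2]$ is the average over $X,Y,Y'$ of the covariance of $f(S,T)$ and $f(S',T)$ as functions of $T$. This covariance vanishes unless $S$ and $S'$ are both light. In that case, with $\alpha=\alpha(S)$, $\alpha'=\alpha(S')$ and $\gamma=|N(S)\cap N(S')|/n$, it equals
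\[
(1-\alpha-\alpha'+\gamma)^k-(1-\alpha-\alpha'+\alpha\alpha')^k\le k\gamma,
\]
where we used that both bases lie in $[0,1]$. Consequently,
\[
\E[\Delta^2]\le k\,\E_{X,z}[\varphi(X,z)^2],
\quad\text{where}\quad
\varphi(X,z)=\Prb_Y[S\text{ is light and }(S,z)\text{ is marked}].
\]

For $j\in[m]$, let $S_j$ be obtained from $(S,z)$ by deleting $y_j$. Exposing $y_j$ last shows that, for fixed $X$ and $z$, the probability that $S_j$ is light and $(S,z)$ is marked is at most $2q$. Thus $\varphi\le2mq+\psi$, where
\[
\psi(X,z)=\Prb_Y[(S,z)\text{ is marked, $S$ is light, and none of $S_1,\dots,S_m$ is light}].
\]
Exchanging the role of $z$ with that of each $y_j$ in turn, we obtain $m+1$ disjoint events in all. Each has probability $\E[\psi]$ and implies that $(S,z)$ is marked, so $\E[\psi]\le q/(m+1)$. As $\varphi\le1$ and $\E[\varphi]\le q$, we conclude that $\E[\varphi^2]\le2mq\,\E[\varphi]+\E[\psi]\le q(2mq+1/m)$.
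\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:end}]
Let $g(X,T)$ be the indicator that $T$ is light and no entry of $X$ lies in $N(T)$. Then $g(X,T)\ge f(T,S)$, with equality unless $T$ is light and some $y_j$ lies in $N(T)$. That event has probability at most $2mq$, so \eqref{eq:zero} gives $\E[f(S,T)g(X,T)]\le2mq$. Applying Lemma~\ref{lem:decouple} first with $h=u(T)$ and then with $h=g$, we get
\begin{align*}
\E[u]^2-\sigma&\le\E[f(S,T)u(T)]=\E[f(T,S)u(S)]\\
&\le\E[g(X,T)u(S)]\le\E[g(X,T)f(S,T)]+\sigma\le2mq+\sigma.
\end{align*}
By Markov's inequality, at least half of all sequences in $[n]^k$ are light. Hence, if $q\le1/2$, then $\E[u]\ge\frac12(1-2q)^k$ and
\begin{equation}\label{eq:end}
\tfrac14(1-2q)^{2k}\le2mq+2\sigma.
\end{equation}
Suppose that $q_{r,r-1}<c\,r^{-1}\log r$ for a constant $0<c<1/16$ and infinitely many $r$. For each such $r$, take $n$ so large that $q$ satisfies the same bound. Then the left side of~\eqref{eq:end} is at least $r^{-4c-o(1)}$ and the right side is $O(r^{-1/4}\log r)$, a contradiction.
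\end{proof}

\section{Concluding remarks}

By Corollary~\ref{cor:main} and Theorems~\ref{thm:BBBZ} and~\ref{thm:end}, the order of $q_{r,i}$ is now known whenever $i$ or $r-i$ is fixed. The leading constants remain to be found. We have not tried to optimize the constant $1/16$, or the dependence on $a$ in Theorem~\ref{thm:left}. For large $a$, the longer recursive method of~\cite{LMWZZ,Pikhurko} gives a smaller implicit constant than ours.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{BBBZ}
J.~Balogh, T.~Bohman, B.~Bollob\'as, and Y.~Zhao.
\newblock Tur\'an densities of some hypergraphs related to $K_{k+1}^k$.
\newblock {\em SIAM J. Discrete Math.}, 26(4):1609--1617, 2012.

\bibitem{deCaen}
D.~de~Caen.
\newblock Extension of a theorem of Moon and Moser on complete subgraphs.
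\newblock {\em Ars Combin.}, 16:5--10, 1983.

\bibitem{GKPW}
J.~Gao, P.~Kuang, O.~Pikhurko, and Y.~Wang.
\newblock An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems.
\newblock arXiv:2608.23967, 2026.

\bibitem{Harris}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{KNS}
G.~Katona, T.~Nemetz, and M.~Simonovits.
\newblock On a graph problem of Tur\'an (in Hungarian).
\newblock {\em Mat. Lapok}, 15:228--238, 1964.

\bibitem{Keevash}
P.~Keevash.
\newblock Hypergraph Tur\'an problems.
\newblock In {\em Surveys in Combinatorics 2011}. Cambridge University Press, 2011.

\bibitem{LMWZZ}
H.~Li, J.~Ma, T.~Wang, Y.~Zhang, and T.~Zhu.
\newblock On a hypergraph Tur\'an problem of Balogh--Bohman--Bollob\'as--Zhao.
\newblock arXiv:2606.12133, 2026.

\bibitem{MPS}
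D.~Mubayi, O.~Pikhurko, and B.~Sudakov.
\newblock Hypergraph Tur\'an problem: some open questions.
\newblock Manuscript, 2011.

\bibitem{Pikhurko}
O.~Pikhurko.
\newblock Constructions of Tur\'an systems that are tight up to a multiplicative constant.
\newblock {\em Adv. Math.}, 464:110148, 2025.

\bibitem{Woo}
J.~O. Woo.
\newblock Improving de Caen's bound for Tur\'an systems via Poisson insertion.
\newblock arXiv:2612.38780, 2026.

\end{thebibliography}

\end{document}
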